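\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The enclosure method with bistatic data over a finite time interval: $C^1$ obstacles in arbitrary position and a Lipschitz counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave is emitted from a ball outside an unknown obstacle and recorded on a second ball for a finite time. For a sound-soft obstacle away from the convex hull of the two balls, Ikehata extracted the first reflection distance from these data. He also found the leading term of the indicator function, under an admissibility condition which convex obstacles satisfy. We prove the distance formula for every position of the balls, for every sound-soft obstacle and for every sound-hard obstacle of class $C^1$. Dissipative obstacles are covered under a sign condition. For any two distinct centres, the formula fails for some Lipschitz sound-hard obstacle. When the two centres see each other, we obtain the leading term for $C^1$ boundaries and all three boundary conditions, with no admissibility or non-degeneracy assumption. We also treat a receiver in the shadow or on its boundary. The main tool is an exponential weight which gives the waves issued from the two centres the same size on the obstacle.

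\medskip\noindent AMS: 35R30, 35L05, 35J05, 35K08
\end{abstract}

\section{Introduction}

We study how much an acoustic wave, emitted at one place and recorded at another for a finite time, reveals about an obstacle. The formulation is that of Ikehata \cite{I3}, with more general obstacles and boundary conditions.

Let $D\subset\R^3$ be a nonempty bounded open set and $\Omega=\R^3\setminus\overline D$. Let $B,B'$ be open balls with centres $p,p'$ and radii $\eta,\eta'$, whose closures lie in $\Omega$. Put $f=\chi_B$ and $g=\chi_{B'}$. Let $u$ be the finite energy solution of
\begin{equation}
\partial_t^2u-\Delta u=0\ \text{ in }\Omega\times\,]0,T[,\qquad u(\cdot,0)=0,\quad \partial_tu(\cdot,0)=f,
\end{equation}
with one of the following conditions on $\partial D$.
\begin{itemize}
\item[(S)] $u=0$, in the sense of $H^1_0(\Omega)$. The obstacle is \emph{sound-soft}, and no regularity of $\partial D$ is required.
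\item[(N)] $\partial_\nu u=\gamma\,\partial_tu+\beta u$. Here $D$ is Lipschitz, $\nu$ is the unit normal pointing out of $D$, $0\le\gamma\in C(\partial D)$ and $0\le\beta\in L^\infty(\partial D)$. The obstacle is \emph{dissipative}, and is called \emph{sound-hard} if $\gamma=\beta=0$.
\end{itemize}

\noindent{\bf Inverse Problem.} Given $B$, $B'$ and the values of $u$ on $B'\times\,]0,T[$, find information on the position and shape of $D$.

\medskip
The time domain enclosure method was applied to obstacles in \cite{I1,I2}; see \cite{I5,I6} for surveys. For back-scattering data, $B=B'$, its indicator function is essentially an energy, and the theory is well developed. The distance to a dissipative obstacle is obtained in \cite{I2}. The leading term is computed in \cite{I4} for $C^3$ boundaries with $\gamma=0$, and by M.~and W.~Kawashita \cite{KK} for $C^4$ boundaries with mixed conditions, in both cases at non-degenerate reflection points.

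For bistatic data the energy structure is lost. The substitute used in \cite{I3} is the maximum principle together with a reflection argument of Lax and Phillips \cite{LP}, and it is tied to (S). Section 6 of \cite{I3} asks what happens under (N), and what happens when $D$ meets the convex hull of the two balls. We know of no later work which answers these questions or removes the admissibility condition of \cite{I3}.

\subsection{The first reflection distance}

For $\tau>0$ let $v_f,v_g\in H^1(\R^3)$ solve $(\tau^2-\Delta)v_f=f$ and $(\tau^2-\Delta)v_g=g$. The \emph{indicator function} of \cite{I3} is
\[
I(\tau)=\int_Bv_g\,dx-\int_{B'}w\,dx,\qquad w=\int_0^Te^{-\tau t}u(\cdot,t)\,dt .
\]
Write
\[
r=|x-p|,\quad r'=|x-p'|,\quad A=\nabla r,\quad A'=\nabla r',\quad \phi=r+r',\quad \mu=\tfrac12|A+A'|,
\]
\[
c=\min_{\partial D}\phi,\qquad \Lambda=\{q\in\partial D:\phi(q)=c\},\qquad d=c-\eta-\eta'.
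\]
The number $c$ is the \emph{first reflection distance}, and $\Lambda$ is the set of \emph{first reflection points}. Since $\phi$ is convex and minimal at $p$, we also have $c=\min_{\overline D}\phi$.

We call the configuration \emph{visible} if the segment $[p,p']$ misses $\overline D$, \emph{shadowed} if it meets $D$, and \emph{grazing} otherwise. In the last two cases $c=|p-p'|$. In the visible case $\mu>0$ on $\overline D$. If in addition $\partial D$ is $C^1$ near $q\in\Lambda$, then the minimality of $\phi(q)$ gives
\begin{equation}\label{snell}
\nabla\phi=A+A'=-2\mu\nu,\qquad A\cdot\nu=A'\cdot\nu=-\mu\qquad\text{at }q.
\end{equation}
Thus $\mu(q)$ is the cosine of the angle of incidence.

\begin{theorem}\label{T1}
Let $T>d$, and assume one of the following.
\begin{itemize}
\item[(a)] The condition is {\rm(S)}, and $D$ is arbitrary.
\item[(b)] The condition is {\rm(N)} and $\partial D$ is $C^1$. If the configuration is visible, either $\gamma<\mu$ on $\Lambda$ or $\gamma>\mu$ on $\Lambda$.
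\end{itemize}
Then $I(\tau)\ne0$ for large $\tau$, and
\begin{equation}\label{log}
\lim_{\tau\to\infty}\frac1\tau\log|I(\tau)|=-d .
\end{equation}
For large $\tau$, the sign of $I(\tau)$ is negative in the visible case of (b) with $\gamma<\mu$, and positive in all other cases.
\end{theorem}

Theorem 1.1 of \cite{I3} is the case where the condition is (S), $\partial D$ is $C^2$, and the convex hull of $\overline B\cup\overline{B'}$ misses $\partial D$. Part (b) covers every sound-hard $C^1$ obstacle. The condition on $\gamma-\mu$ cannot simply be omitted; see Remark \ref{matched}.

In view of (a), one might expect that Lipschitz regularity suffices for sound-hard obstacles. This is false.

\begin{theorem}\label{T2}
For any balls $B,B'$ with $p\neq p'$ there is a sound-hard Lipschitz obstacle $D$, with $\Omega$ connected and $\overline D$ disjoint from the convex hull of $\overline B\cup\overline{B'}$, with the following property. For every $T>d$, the function $I(\tau)$ takes both signs, and hence vanishes, at arbitrarily large $\tau$. In particular \eqref{log} fails.
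\end{theorem}

\subsection{The leading term and its consequences}

In the visible case define the reflection coefficient on $\partial D$ by
\[
R=1\ \text{ under (S)},\qquad R=\frac{\gamma-\mu}{\gamma+\mu}\ \text{ under (N)} .
\]

\begin{theorem}\label{T3}
Let the configuration be visible and $T>d$. Assume that $D$ is Lipschitz and that $\partial D$ is $C^1$ near $\Lambda$. Under either boundary condition, as $\tau\to\infty$,
\begin{equation}\label{kirch}
\tau^3e^{-\tau(\eta+\eta')}I(\tau)=\frac{\eta\eta'}2\int_{\partial D}\frac{R\mu}{rr'}\,e^{-\tau\phi}\,dS+o\Big(\int_{\partial D}e^{-\tau\phi}\,dS\Big).
\end{equation}
\end{theorem}

This is the Kirchhoff approximation at imaginary frequency. For smooth obstacles it has a classical counterpart in Majda's work on the scattering kernel \cite{M}. Here $\Lambda$ is arbitrary and $\partial D$ need not have a curvature.

Suppose now that $\partial D$ is $C^2$. Let $E_c=\{\phi=c\}$, a spheroid with foci $p,p'$. For $q\in\Lambda$ put
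\[
\mathcal D(q)=\det\big(S_q(E_c)-S_q(\partial D)\big)\ge0,
\]
where $S_q$ is the shape operator with respect to $\nu(q)$.

\begin{corollary}\label{C1}
Let the configuration be visible, $T>d$, and $\partial D$ of class $C^2$. If $\mathcal D>0$ on $\Lambda$, then $\Lambda$ is finite and
\begin{equation}\label{lead}
\lim_{\tau\to\infty}\tau^4e^{\tau d}I(\tau)=\frac\pi2\sum_{q\in\Lambda}\frac{\eta}{|q-p|}\,\frac{\eta'}{|q-p'|}\,\frac{R(q)}{\sqrt{\mathcal D(q)}} .
\end{equation}
If $\mathcal D$ vanishes somewhere on $\Lambda$, the limit is $+\infty$ when $R>0$ on $\Lambda$, and $-\infty$ when $R<0$ on $\Lambda$.
\end{corollary}

Theorem 1.3 of \cite{I3} is \eqref{lead} under (S), with the convex hull condition, for an \emph{admissible} obstacle of class $C^3$. Admissibility is a pointwise bound on the reflected solution. It holds for convex obstacles, but it already fails for two balls of which one hides a part of the other from $p$ (Remark \ref{adm}).

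For the other configurations put
\[
x_\theta=p+\theta(p'-p),\qquad Z=\{\theta\in[0,1]:x_\theta\in\overline D\}.
\]
Let $(b_\theta)_{0\le\theta\le1}$ be a standard Brownian bridge in $\R^3$.

\begin{theorem}\label{T4}
Let the configuration be grazing or shadowed, $T>d$, and $\partial D$ of class $C^1$. Put $\Theta(\tau)=c\,\tau^4e^{\tau d}I(\tau)/(\pi\eta\eta')$. Under either boundary condition the following hold.
\begin{itemize}
\item[(i)] In the shadowed case, $\Theta(\tau)\to1$.
\item[(ii)] In the grazing case,
\[
\tfrac12\le\liminf\Theta\le\limsup\Theta\le1-P,\qquad P=\mathbb P\big(\nu(x_\theta)\cdot b_\theta>0\text{ for all }\theta\in Z\big).
\]
Under {\rm(S)}, $\Theta(\tau)\to1-P$. If the segment touches $\partial D$ at one point only, then $\Theta(\tau)\to\frac12$ under both conditions.
\end{itemize}
\end{theorem}

So for every sound-soft $C^2$ obstacle and every pair of balls, the limit of $\tau^4e^{\tau d}I(\tau)$ exists in $]0,\infty]$ and is known. The value $\frac12$ is the one predicted by Fresnel's theory for the shadow boundary.

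Theorem \ref{T1} can be combined with the device of \cite[Section 5]{I3}, which restricts the data to smaller balls inside $B'$.

\begin{corollary}\label{C2}
Let $D$ be sound-soft or sound-hard with $C^2$ boundary, let the configuration be visible, and let $T>d$. Then the data determine $\Lambda$ and a neighbourhood of $\Lambda$ in $\partial D$. In particular they determine $S_q(\partial D)$ for every $q\in\Lambda$.
\end{corollary}

In \cite[Corollary 1.3]{I3} the full shape operator is found for convex sound-soft obstacles from a one-parameter family of experiments.

The paper is arranged as follows. Section 2 constructs the weight on which the visible case rests. Exponential weights of this kind go back to Agmon \cite{A} and Davies \cite{D}. The point here is that the weight $e^{\tau(r-r')/2}$, which balances source and receiver, preserves coercivity. Theorem \ref{T1}(a) is proved in Section 3, Theorem \ref{T3} and Corollary \ref{C1} in Section 4, and Theorem \ref{T4} in Section 5. Section 6 contains the remaining proofs, and Section 7 lists what is left open.

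\section{A weighted estimate for the reflected solution}

Constants $C$ are independent of the large parameter $\tau$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. Put
\[
G=\frac{e^{-\tau r}}{4\pi r},\qquad G'=\frac{e^{-\tau r'}}{4\pi r'},\qquad \Phi=\sqrt{GG'},\qquad
a_0(z,\chi)=\int_\Omega(\nabla z\cdot\nabla\chi+\tau^2z\chi)\,dx .
\]
Under (S) let $H=H^1_0(\Omega)$ and $a=a_0$. Under (N) let $H=H^1(\Omega)$ and
\[
a(z,\chi)=a_0(z,\chi)+\int_{\partial D}(\gamma\tau+\beta)z\chi\,dS.
\]

Let $s\in H^1(\Omega)$ be the solution reflected from a point source at $p$. It solves $(\Delta-\tau^2)s=0$ in $\Omega$. Under (S) it satisfies $s=-G$ on $\partial D$. Under (N) it is defined by
\begin{equation}\label{seq}
a(s,\chi)=\int_{\partial D}\big(\partial_\nu G-(\gamma\tau+\beta)G\big)\chi\,dS\qquad(\chi\in H).
\end{equation}
Thus $G+s$ is the Green function of $\Omega$ with pole $p$. Set
\[
\I(\tau)=-s(p').
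\]
If $D$ is Lipschitz, Green's formula gives, for any $\chi'\in H^1(\Omega)$ with trace $G'$,
\begin{equation}\label{green}
-\I=\int_{\partial D}s\,\partial_\nu G'\,dS+a_0(s,\chi').
\end{equation}

\begin{lemma}\label{red}
We have $I(\tau)=m(\tau)\I(\tau)+O(\tau^{-1}e^{-\tau T})$, where
\[
m(\tau)=4\pi^2\eta\eta'\,\tau^{-4}e^{\tau(\eta+\eta')}\big(1+O(\tau^{-1})\big).
\]
\end{lemma}

\begin{proof}
Let $m_\eta=4\pi\tau^{-3}(\tau\eta\cosh\tau\eta-\sinh\tau\eta)$. The mean value theorem for $\Delta-\tau^2$ gives $v_f=m_\eta G$ outside $B$, and $\int_{B'}s\,dx=m_{\eta'}s(p')$. Hence $W=v_f+m_\eta s$ belongs to $H$ and satisfies $a(W,\chi)=\int f\chi\,dx$. The weak form of the wave equation yields
\[
a(w-W,\chi)=-e^{-\tau T}\Big(\int_\Omega(\partial_tu+\tau u)(\cdot,T)\chi\,dx+\int_{\partial D}\gamma u(\cdot,T)\chi\,dS\Big),
\]
without the last term under (S). Taking $\chi=w-W$ gives $\|w-W\|_{L^2}=O(\tau^{-1}e^{-\tau T})$. Since $\int_Bv_g=\int_{B'}v_f$, the lemma follows with $m=m_\eta m_{\eta'}$.
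\end{proof}

In the rest of this section the configuration is visible. Fix a compact neighbourhood $K$ of $\overline D$ which misses $[p,p']$.

\begin{lemma}\label{weight}
There is $\kappa<1$ such that, for large $\tau$, there is a Lipschitz function $h=h_\tau$ on $\R^3$, bounded above and below by positive numbers, with
\[
|\nabla h|\le\kappa\tau h\ \text{ a.e.},\qquad hG=G'/h=\Phi\ \text{ on }K.
\]
\end{lemma}

\begin{proof}
Let $\psi=(r-r')/2$. For $x\ne y$ in $K$, the triangle inequality gives $\psi(x)-\psi(y)\le|x-y|$. Equality would force $y\in[p,x]$ and $x\in[y,p']$, hence $x,y\in[p,p']$, which is excluded. Moreover $|\nabla\psi|=|A-A'|/2<1$ off $[p,p']$, which controls the difference quotients near the diagonal. By compactness, $\psi|_K$ has a Lipschitz constant $\kappa_0<1$.

Extend $\psi|_K$ to a bounded function $\tilde\psi$ on $\R^3$ with the same Lipschitz constant, by McShane's extension and truncation. Choose $\psi_1\in C_0^\infty(\R^3)$ equal to $\frac12\log(r/r')$ on $K$. Then $h=\exp(\tau\tilde\psi+\psi_1)$ works with any $\kappa\in\,]\kappa_0,1[$.
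\end{proof}

Define
\[
\|z\|_h^2=\int_\Omega h^2(|\nabla z|^2+\tau^2z^2)\,dx .
\]
The next facts use only the bound $|\nabla h|\le\kappa\tau h$, so they also hold for $1/h$. We have $|a_0(z,\chi)|\le\|z\|_h\|\chi\|_{1/h}$ and $\|h^2z\|_{1/h}\le3\|z\|_h$. Since $2h|z|\,|\nabla h|\,|\nabla z|\le\kappa h^2(|\nabla z|^2+\tau^2z^2)$,
\begin{equation}\label{coer}
a(z,h^2z)\ge a_0(z,h^2z)\ge(1-\kappa)\|z\|_h^2 .
\end{equation}
If $D$ is Lipschitz, the inequality $\|z\|^2_{L^2(\partial D)}\le C\|z\|_{L^2(\Omega)}\|z\|_{H^1(\Omega)}$, applied to $hz$, gives
\begin{equation}\label{trace}
\tau\int_{\partial D}h^2z^2\,dS\le C\|z\|_h^2 .
\end{equation}
Taking $\chi=h^2z$ and using \eqref{coer}, we obtain the basic estimate.

\begin{lemma}\label{apriori}
If $z\in H$ and $|a(z,\chi)|\le N\|\chi\|_{1/h}$ for all $\chi\in H$, then $\|z\|_h\le3N/(1-\kappa)$.
\end{lemma}

\section{Upper and lower bounds for a sound-soft obstacle}

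Under (S) the size of $\I$ can be found up to constants for an arbitrary $D$. The following estimate is an analytic relative of the Martin capacity bounds for hitting probabilities in \cite{BPP}.

\begin{proposition}\label{cap}
In the visible case, under {\rm(S)}, we have $\I(\tau)\asymp\mathcal C(\tau)$ for large $\tau$, where
\[
\mathcal C(\tau)=\inf\Big\{\int_{\R^3}(|\nabla z|^2+\tau^2z^2)\,dx:\ z\in H^1(\R^3),\ z=\Phi\text{ near }\overline D\Big\}.
\]
\end{proposition}

\begin{proof}
In this proof $a_0$ and the norms are taken over $\R^3$, and $\|\cdot\|_1$ is the norm with weight $1$. Elements of $H^1_0(\Omega)$ are extended by zero. Take $\zeta\in C_0^\infty$ supported in $K$ and equal to $1$ near $\overline D$.

Let $U=-s$ in $\Omega$ and $U=G$ on $\overline D$, so that $U\in\zeta G+H^1_0(\Omega)$. We have $U(p')=a_0(U,G')$, and $a_0(U,(1-\zeta)G')=0$ because $U$ solves the equation in $\Omega$. Therefore
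\[
\I=a_0(U,\chi)\qquad\text{for every }\chi\in\zeta G'+H_0^1(\Omega).
\]

By Lemma \ref{weight} we may take $\chi=h^2U$, and \eqref{coer} gives $\I\ge(1-\kappa)\|U\|_h^2$. The function $hU\in\zeta\Phi+H^1_0(\Omega)$ is an $H^1$ limit of competitors for $\mathcal C$. Hence
\[
\mathcal C\le\|hU\|_1^2\le4\|U\|_h^2\le\frac{4\I}{1-\kappa}.
\]
For any competitor $z$ we may also take $\chi=hz$. Then $\I\le2\|U\|_h\|z\|_1$, and so $\I\le4\|z\|_1^2/(1-\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Fix $\delta>0$. In the visible case, use the competitor $z=\zeta\Phi$ with $\zeta$ supported in $K\cap\{\phi>c-\delta\}$. This gives $\I\le C\tau^2e^{-\tau(c-\delta)}$. In the other cases the Green function $G+s$ is nonnegative, so $\I\le G(p')=e^{-\tau c}/(4\pi c)$.

For the lower bound, choose an open ball $D_0$ with $\overline{D_0}\subset D\setminus[p,p']$ and $\phi<c+\delta$ on $D_0$. The Dirichlet Green function increases with the domain, so $\I_D\ge\I_{D_0}$. The configuration is visible for $D_0$, and Proposition \ref{cap} gives
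\[
\I_{D_0}\ge C^{-1}\tau^2\int_{D_0}\Phi^2dx\ge C^{-1}e^{-\tau(c+\delta)}.
\]
Since $\delta$ is arbitrary and $T>d$, Lemma \ref{red} completes the proof.
\end{proof}

\section{Asymptotic behaviour in the visible configuration}

\subsection{Proof of Theorem \ref{T3}}

Put
\[
M=\tau\int_{\partial D}\Phi^2\,dS .
\]
For every $\delta>0$ we have $M\ge e^{-\tau(c+\delta)}$ for large $\tau$. By Lemma \ref{red} and $T>d$, it suffices to prove
\begin{equation}\label{goal}
\I=2\tau\int_{\partial D}R\mu\,GG'\,dS+o(M).
\end{equation}

We shall approximate $s$ by a boundary layer. Since $\partial D$ is $C^1$ near $\Lambda$, we have $(x-y)\cdot\nu(y)=o(|x-y|)$ uniformly for $x,y\in\partial D$ near $\Lambda$. Whitney's $C^1$ extension theorem \cite[Section 6.5]{EG} therefore provides $\rho\in C^1(\R^3)$ with
\[
\rho=0,\qquad\nabla\rho=2\mu\nu\qquad\text{on }\partial D\text{ near }\Lambda.
\]
By \eqref{snell}, $A+A'+\nabla\rho=0$ on $\Lambda$.

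\begin{lemma}\label{conc}
There is an open neighbourhood $V\subset K$ of $\Lambda$, with $\rho=0$ on $V\cap\partial D$, such that for every bounded measurable $\omega$
\[
\tau^2\int_{V\cap\Omega}\omega^2\Phi^2e^{-2\tau\rho}\,dx+\tau\int_{\partial D}\omega^2\Phi^2\,dS\le CM\sup\omega^2 .
\]
If $\omega(x)\to0$ as $\dist(x,\Lambda)\to0$, the left-hand side is $o(M)$.
\end{lemma}

\begin{proof}
At $q\in\Lambda$, the derivative of $\phi+2\rho$ in the direction $\nu(q)$ equals $2\mu(q)>0$. Take a small cylinder about $q$, with axis $\nu(q)$, in which $\Omega$ is the region above a $C^1$ graph and this derivative stays above a positive constant. Let $V$ be a finite union of such cylinders covering $\Lambda$. Integration of $e^{-\tau(\phi+2\rho)}$ along lines parallel to the axis gives the first assertion.

The same monotonicity shows that $\phi+2\rho>c$ on $(\overline V\cap\overline\Omega)\setminus\Lambda$. So, outside any fixed neighbourhood of $\Lambda$, both integrands are $O(e^{-\tau(c+\delta)})$ for some $\delta>0$. This gives the second assertion.
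\end{proof}

Fix $\varepsilon>0$. Choose $\varrho\in C_0^\infty(V)$ with $|\varrho|\le2$ and $|\varrho-R|\le\varepsilon$ on $\Lambda$. Under (S) take $\varrho=1$ near $\Lambda$. Define
\[
\sigma=-\varrho\,Ge^{-\tau\rho}\quad\text{in }\Omega.
\]
Below, $C$ is independent of $\varepsilon$, while the $o$-terms may depend on it. The symbol $\mathcal E(\chi)$ denotes any linear functional with $|\mathcal E(\chi)|\le o(M^{1/2})\|\chi\|_{1/h}$. By \eqref{trace} and Lemma \ref{conc}, the functional $\tau\int_{\partial D}\omega G\chi\,dS$ is of this type whenever $\omega$ is bounded and tends to $0$ at $\Lambda$.

\begin{lemma}\label{layer}
For $\chi\in H^1(\Omega)$,
\[
a_0(\sigma,\chi)=-\tau\int_{\partial D}\mu\varrho\,G\chi\,dS+\mathcal E(\chi).
\]
\end{lemma}

\begin{proof}
Differentiation gives $\nabla\sigma=\tau\sigma A'+e$, where
\[
e=Ge^{-\tau\rho}\big(\tau\varrho\,(A+A'+\nabla\rho)+\varrho A/r-\nabla\varrho\big).
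\]
Since $hG=\Phi$, Lemma \ref{conc} gives $\tau\|h\sigma\|_{L^2}=O(M^{1/2})$ and $\|he\|_{L^2}=o(M^{1/2})$. Using $|A'|=1$ and $\operatorname{div}A'=2/r'$, we find
\[
\nabla\sigma\cdot\nabla\chi+\tau^2\sigma\chi=\tau\operatorname{div}(\sigma\chi A')+e\cdot(\nabla\chi-\tau\chi A')-\frac{2\tau}{r'}\sigma\chi .
\]
The last two terms integrate to $\mathcal E(\chi)$. The first integrates to $\tau\int_{\partial D}(A'\cdot\nu)\varrho G\chi\,dS$, and $A'\cdot\nu+\mu$ tends to $0$ at $\Lambda$ by \eqref{snell}.
\end{proof}

\begin{lemma}\label{approx}
We have $\|s-\sigma\|_h\le(C\varepsilon+o(1))M^{1/2}$.
\end{lemma}

\begin{proof}
Consider (N) first. Since $\partial_\nu G=-(\tau+1/r)(A\cdot\nu)G$, equations \eqref{seq} and \eqref{snell} give
\[
a(s,\chi)=\tau\int_{\partial D}(\mu-\gamma)G\chi\,dS+\mathcal E(\chi).
\]
Lemma \ref{layer} gives
\[
a(\sigma,\chi)=-\tau\int_{\partial D}(\mu+\gamma)\varrho\,G\chi\,dS+\mathcal E(\chi).
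\]
Subtracting,
\[
a(s-\sigma,\chi)=\tau\int_{\partial D}(\mu+\gamma)(\varrho-R)G\chi\,dS+\mathcal E(\chi).
\]
By \eqref{trace} and Lemma \ref{conc}, this is at most $(C\varepsilon+o(1))M^{1/2}\|\chi\|_{1/h}$ in absolute value. Now apply Lemma \ref{apriori}.

Consider (S). We have $\phi>c$ on $\overline D\setminus\Lambda$, because $\nabla\phi\neq0$ on $\overline D$. So there is a cut-off $\zeta$, supported in $K$ and equal to $1$ near $\overline D$, such that $\phi>c$ on the support of $(1-\varrho)\zeta$. The function $\sigma_1=(1-\varrho)\zeta G$ then satisfies $\|\sigma_1\|_h=o(M^{1/2})$. Moreover $z=s-\sigma+\sigma_1\in H_0^1(\Omega)$. Lemma \ref{layer} gives $a(z,\chi)=\mathcal E(\chi)$ for $\chi\in H^1_0(\Omega)$, and Lemma \ref{apriori} applies again.
\end{proof}

To finish, fix $\varrho_1\in C^\infty_0(V)$ equal to $1$ near $\Lambda$ and independent of $\varepsilon$. Choose a corresponding cut-off $\zeta$ as in the last proof. The function
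\[
\chi'=\varrho_1G'e^{-\tau\rho}+(1-\varrho_1)\zeta G'
\]
has trace $G'$, and $\|\chi'\|_{1/h}\le CM^{1/2}$ by Lemma \ref{conc}.

By Lemma \ref{approx} and \eqref{trace}, replacing $s$ by $\sigma$ in \eqref{green} produces an error of at most $(C\varepsilon+o(1))M$. After this replacement, each of the two terms of \eqref{green} equals
\[
-\tau\int_{\partial D}\mu\varrho\,GG'\,dS+o(M),
\]
the first by \eqref{snell} and the second by Lemma \ref{layer}. Replacing $\varrho$ by $R$ costs another $(C\varepsilon+o(1))M$. Since $\varepsilon$ is arbitrary, \eqref{goal} follows. \qed

\begin{remark}\label{matched}
Let $\partial D$ be $C^1$, and suppose that $\gamma=-A\cdot\nu$ and $\beta=\gamma/r$ near $\Lambda$. The density on the right of \eqref{seq} then vanishes near $\Lambda$. Lemma \ref{apriori} and \eqref{green} give $\I=O(e^{-\tau(c+\delta)})$ for some $\delta>0$. Thus \eqref{log} fails for this perfectly absorbing surface, for which $\gamma=\mu$ on $\Lambda$.
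\end{remark}

\subsection{Proof of Corollary \ref{C1}}

Near $q\in\Lambda$, write $\partial D$ and $E_c$ as graphs $F_D$ and $F_E$ over their common tangent plane, in the direction $\nu(q)$. By \eqref{snell}, on $\partial D$ and in the tangential coordinate $y$,
\[
\phi-c=(2\mu(q)+o(1))(F_E-F_D)=\tfrac12\,y\cdot\mathcal Hy+o(|y|^2),
\]
where $\mathcal H=2\mu(q)\big(S_q(E_c)-S_q(\partial D)\big)\ge0$.

If $\mathcal D(q)>0$, then $q$ is isolated in $\Lambda$. Rescaling $y$ by $\sqrt\tau$ and using dominated convergence, we see that a small neighbourhood of $q$ contributes $\pi/(\mu(q)\sqrt{\mathcal D(q)})$ to the limit of $\tau e^{\tau c}\int e^{-\tau\phi}dS$. If this holds at all points of the compact set $\Lambda$, then $\Lambda$ is finite and \eqref{kirch} gives \eqref{lead}.

If $\mathcal D(q)=0$, Fatou's lemma shows that $\tau e^{\tau c}\int e^{-\tau\phi}dS\to\infty$. When $R$ has one strict sign on $\Lambda$, the right-hand side of \eqref{kirch} has that sign and its modulus is comparable to $\int e^{-\tau\phi}dS$. This proves the last assertion. \qed

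\section{Asymptotic behaviour in the other configurations}

In this section $\partial D$ is $C^1$ and the configuration is grazing or shadowed. Let $g_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, and let $k^S_t$ and $k^N_t$ be the Dirichlet and Neumann heat kernels of $\Omega$. For the behaviour of such kernels near smooth convex obstacles, and for the principle of not feeling the boundary, see Hsu \cite{H1,H2}.

We use two standard facts \cite[Chapters 4 and 6]{O}. First,
\[
0\le k_t^N(x,y)\le Ct^{-3/2}e^{-|x-y|^2/5t}\qquad(0<t\le1).
\]
Second, the Green function for a nonnegative Robin coefficient lies between the Dirichlet and Neumann Green functions. Hence, under either boundary condition,
\begin{equation}\label{sand}
\int_0^\infty e^{-\tau^2t}k^S_t(p,p')\,dt\le G(p')-\I\le\int_0^\infty e^{-\tau^2t}k^N_t(p,p')\,dt,
\end{equation}
with equality on the left under (S).

\begin{lemma}\label{dir}
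In the grazing case, $k_t^S(p,p')/g_t(p-p')\to P$ as $t\to0$.
\end{lemma}

\begin{proof}
The ratio is the probability that $x_\theta+\sqrt{2t}\,b_\theta\in\Omega$ for all $\theta$. Let $\rho_0$ be a $C^1$ defining function, positive in $\Omega$. For a fixed continuous path $b$, uniformly in $\theta$,
\[
\rho_0(x_\theta+\sqrt{2t}\,b_\theta)=\rho_0(x_\theta)+\sqrt{2t}\,\nabla\rho_0(x_\theta)\cdot b_\theta+o(\sqrt t).
\]
Here $\rho_0(x_\theta)\ge0$, with equality exactly on $Z$. Put $J(b)=\min_{\theta\in Z}\nu(x_\theta)\cdot b_\theta$. For small $t$, the path stays in $\Omega$ if $J(b)>0$, and leaves $\Omega$ if $J(b)<0$.

It remains to show that $\mathbb P(J(b)=0)=0$. Choose $e\in C_0^\infty(]0,1[;\R^3)$ with $e(\theta)\cdot\nu(x_\theta)>0$ on $Z$. Then $\lambda\mapsto J(b+\lambda e)$ is strictly increasing. By Fubini's theorem, $\mathbb P(J(b+\lambda e)=0)=0$ for almost every $\lambda$. By the Cameron--Martin theorem the laws of $b$ and $b+\lambda e$ are equivalent, so the same holds for $\lambda=0$.
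\end{proof}

\begin{lemma}\label{neu}
We have $\limsup_{t\to0}k^N_t(p,p')/g_t(p-p')\le\frac12$. In the shadowed case the limit is $0$.
\end{lemma}

\begin{proof}
We use Davies' method with a time-dependent weight. For fixed $t$ and $0<\theta<1$ put
\[
U=k^N_{\theta t}(\cdot,p),\qquad F=g_{\theta t}(\cdot-p),\qquad F'=g_{(1-\theta)t}(\cdot-p'),\qquad \mathsf h^2=\frac{F'}{F\,g_t(p-p')},
\]
\[
\alpha^2=2t\theta(1-\theta),\qquad Y=(x-x_\theta)/\alpha .
\]
Then $(\mathsf hF)^2$ is the Gaussian probability density with mean $x_\theta$ and covariance $\alpha^2$ times the identity. Direct computation gives
\[
|\nabla\log\mathsf h|^2+\frac1t\partial_\theta\log\mathsf h=\frac1{\alpha^2}\Big(\frac32-\frac{|Y|^2}4\Big),\qquad
2\nabla\log\mathsf h=\frac{p'-p}t+\frac{(1-2\theta)Y}\alpha .
\]

Let $0<k\le1$ be a further weight, with $\log k$ Lipschitz in $(x,\theta)$. Let $\|\cdot\|$ be the norm of $L^2(\Omega)$, and put $v=k\mathsf hU$. Testing the Neumann heat equation with $k^2\mathsf h^2U$ yields
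\begin{equation}\label{energy}
\begin{split}
\frac d{d\theta}\|v\|^2={}&-\frac1{\theta(1-\theta)}\int_\Omega\Big(\alpha^2|\nabla v|^2+\Big(\frac{|Y|^2}4-\frac32\Big)v^2\Big)dx\\
&+2\int_\Omega\big(t|\nabla\log k|^2+2t\nabla\log\mathsf h\cdot\nabla\log k+\partial_\theta\log k\big)v^2dx .
\end{split}
\end{equation}
The Gaussian upper bound justifies this after a cut-off at infinity. The same identity holds for solutions which start at a positive time from compactly supported data.

Let $\theta_0=\min Z$ and $\theta_1=\max Z$.

\smallskip\noindent{\it Step 1. If $0<\theta_*<\theta_0$, then $\|\mathsf h(U-F)\|\to0$ at $\theta=\theta_*$ as $t\to0$.}

Take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $[p,x_{\theta_*}]$. The function $U-\zeta F$ solves the Neumann heat equation with zero initial value and source $[\Delta,\zeta]F$. For $\theta\le\theta_*$ we have $\|\mathsf h[\Delta,\zeta]F\|\le Ce^{-1/(Ct\theta)}$. By \eqref{energy} with $k=1$, the evolution from $\theta$ to $\theta_*$ increases the weighted norm by a factor of at most $C\theta^{-3/4}$. Duhamel's formula gives $\|\mathsf h(U-\zeta F)\|\to0$. Also $\|\mathsf h(1-\zeta)F\|\to0$, and the claim follows.

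\smallskip\noindent{\it Step 2. At $\theta=\theta_0$ we have $\limsup_{t\to0}\|\mathsf hU\|^2\le\frac12$.}

For $N>0$ take
\[
k=\exp\big(-Nt^{-1/2}\dist(x-x_\theta+x_{\theta_0},\Omega)\big).
\]
Then $\partial_\theta\log k=-(p'-p)\cdot\nabla\log k$ and $|\nabla\log k|\le Nt^{-1/2}$. The coefficient of $v^2$ in the second line of \eqref{energy} is therefore at most
\[
2N^2+\frac{2N\sqrt t\,|Y|}\alpha\le4N^2+\frac{|Y|^2}{4\theta(1-\theta)} .
\]
Hence
\[
\frac d{d\theta}\|v\|^2\le\Big(4N^2+\frac3{2\theta(1-\theta)}\Big)\|v\|^2.
\]
At $\theta_0$ we have $k=1$ on $\Omega$. At $\theta_*$, Step 1 and the differentiability of $\partial D$ at $x_{\theta_0}$ give
\[
\lim_{t\to0}\|v\|^2=\mathbb E\exp\big(-2N\sqrt{2\theta_*(1-\theta_*)}\,\max(\xi,0)\big),
\]
where $\xi$ is a standard normal variable. Apply Gronwall's inequality on $[\theta_*,\theta_0]$, let $\theta_*\uparrow\theta_0$, and then let $N\to\infty$.

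\smallskip\noindent{\it Step 3. At $\theta=\theta_1$ we have $\limsup_{t\to0}\|\mathsf hU\|^2\le\frac12$, and the limit is $0$ in the shadowed case.}

Let $\lambda(\theta,t)\ge-\frac32$ be the infimum of the first integral in \eqref{energy} over $v\in H^1(\Omega)$ with $\|v\|=1$. If $x_\theta\in D$, then $\lambda(\theta,t)\to\infty$ as $t\to0$, because $\inf_\Omega|Y|\to\infty$. We claim that $\liminf_{t\to0}\lambda(\theta,t)\ge0$ for every $\theta$.

Let $\chi_1^2+\chi_2^2=1$ be a smooth partition, with $\chi_1$ supported in a small fixed ball about $x_\theta$ and equal to $1$ near $x_\theta$. The form at $v$ is the sum of its values at $\chi_1v$ and $\chi_2v$, up to $O(\alpha^2)\|v\|^2$. The value at $\chi_2v$ is nonnegative for small $t$.

The operator $-\Delta_Y+|Y|^2/4$ on $\R^3$ has lowest eigenvalue $\frac32$. This settles the case $x_\theta\in\Omega$. If $x_\theta\in\partial D$, flatten the boundary by a $C^1$ chart whose distortion tends to zero with the radius of the ball. Even reflection then shows that the value at $\chi_1v$ is at least $-\delta\|v\|^2$, with $\delta$ as small as we wish. This proves the claim.

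By \eqref{energy} with $k=1$, the quantity $\|\mathsf hU\|^2$ grows between $\theta_0$ and $\theta_1$ by a factor of at most
\[
\exp\Big(-\int_{\theta_0}^{\theta_1}\frac{\lambda(\theta,t)}{\theta(1-\theta)}\,d\theta\Big).
\]
By Fatou's lemma this factor has upper limit at most $1$. In the shadowed case it tends to $0$, since $x_\theta\in D$ on an interval. Together with Step 2, this proves Step 3.

\smallskip
Finally let $U'=k^N_{(1-\theta_1)t}(\cdot,p')$, and let $\mathsf h'=1/(\mathsf h\,g_t(p-p'))$ at $\theta=\theta_1$. This is the weight obtained by exchanging $p$ and $p'$. For the reversed segment $x_{\theta_1}$ is the first contact point, so Step 2 gives $\limsup\|\mathsf h'U'\|^2\le\frac12$. By the semigroup property,
\[
\frac{k^N_t(p,p')}{g_t(p-p')}=\int_\Omega(\mathsf hU)(\mathsf h'U')\,dx\le\|\mathsf hU\|\,\|\mathsf h'U'\| ,
\]
and the lemma follows from Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
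We have $G(p')=\int_0^\infty e^{-\tau^2t}g_t(p-p')\,dt$. For fixed $t_0>0$, the range $t\ge t_0$ contributes $O(e^{-\tau^2t_0})=o(G(p'))$ to this integral and to those in \eqref{sand}. Lemmas \ref{dir} and \ref{neu} therefore give the limits and bounds stated in the theorem, with $\I/G(p')$ in place of $\Theta$. When $Z$ is a single point, $P=\frac12$. Finally, Lemma \ref{red} gives $\Theta=(1+o(1))\I/G(p')+o(1)$.
\end{proof}

\begin{remark}\label{adm}
Let $\partial D$ be $C^2$, with condition (S). Admissibility in \cite[Definition 1.2]{I3} means that
\[
m_\eta|s(y^r)|\le C\int_Be^{-\tau|y-x|}\,dx
\]
for all $y\in D$ near $\partial D$ and all large $\tau$, where $y^r$ is the reflection of $y$ across $\partial D$. Suppose that $q\in\partial D$, that $(q-p)\cdot\nu(q)<0$, and that $[p,q]$ meets $D$. Take $y=q-\delta\nu(q)$ with $\delta$ small. Then $[p,y^r]$ meets $D$, and the proof above gives $s(y^r)/G(y^r)\to-1$. Since $|y^r-p|<|y-p|$, the obstacle is not admissible.
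\end{remark}

\section{Proof of Theorems \ref{T1}(b) and \ref{T2} and of Corollary \ref{C2}}

\subsection{Proof of Theorem \ref{T1}(b)}

In the grazing and shadowed cases the result follows from Theorem \ref{T4}. In the visible case, $R$ has the sign of $\gamma-\mu$ on $\Lambda$. The right-hand side of \eqref{kirch} then has this sign for large $\tau$, and its modulus is comparable to $\int_{\partial D}e^{-\tau\phi}dS=e^{-\tau(c+o(1))}$. \qed

\subsection{A Lipschitz counterexample: proof of Theorem \ref{T2}}

The obstacle will consist of a thin wedge and a $C^1$ body. They contribute to $\I$ with opposite signs, and they dominate in turn. The sign for the wedge is suggested by the edge diffraction coefficients of Keller \cite{Ke}, but we do not use them.

All obstacles in this subsection are sound-hard. In this case \eqref{seq} and \eqref{green} give
\begin{equation}\label{hard}
-\I=\int_{\partial D}(G'\partial_\nu G+s\,\partial_\nu G')\,dS .
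\end{equation}

\begin{lemma}\label{add}
Let $D=D_1\cup D_2$ be in visible configuration, where $D_1,D_2$ are Lipschitz, have disjoint closures, and satisfy $\min_{\partial D_j}\phi=c$. Then, for some $\delta>0$,
\[
\I_D=\I_{D_1}+\I_{D_2}+O(e^{-\tau(c+\delta)}).
\]
\end{lemma}

\begin{proof}
Let $h$ be the weight for $D$, and let $s_j$ be the solution reflected by $D_j$ alone. Put
\[
h_j=h\exp\big(\tau\delta_0\min(1,\dist(\cdot,D_j))\big),\qquad0<\delta_0<1-\kappa.
\]
Lemma \ref{apriori} holds for $h_j$ in the exterior of $D_j$, and $h_j=h$ on $\partial D_j$. Hence $\|s_j\|_{h_j}\le C\tau^{1/2}e^{-\tau c/2}$.

Take cut-offs $\zeta_j$ with disjoint supports, equal to $1$ near $\overline{D_j}$, and put $\sigma=\zeta_1s_1+\zeta_2s_2$. Testing the equation for $s_j$ with $\zeta_j\chi$ gives
\[
a_0(\sigma-s,\chi)=\sum_j\int_\Omega\nabla\zeta_j\cdot(s_j\nabla\chi-\chi\nabla s_j)\,dx .
\]
On the support of $\nabla\zeta_j$, the ratio $h/h_j$ is exponentially small. Lemma \ref{apriori} gives $\|s-\sigma\|_h\le Ce^{-\tau(c/2+2\delta)}$ for some $\delta>0$. Now use \eqref{hard} and \eqref{trace}.
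\end{proof}

Choose coordinates in which $p=(l,0,b)$ and $p'=(-l,0,b)$, with $l,b>0$. Put $r_0=|p|$ and $c=2r_0$. Take $b$ so large that the convex hull of $\overline B\cup\overline{B'}$ lies in $\{\phi<c\}$. For $0<\varepsilon\le\min(1,b/2l)$ define
\[
D_1=\{x:\ -1<x_3<-|x_1|/\varepsilon,\ |x_2|<1\}.
\]
On $\overline{D_1}$, both $r^2$ and $r'^2$ are at least $r_0^2+x_2^2+b|x_3|$. Hence
\begin{equation}\label{rr}
r,\,r'\ge r_0+c_1(x_2^2+|x_3|)\quad\text{on }\overline{D_1},
\end{equation}
with $c_1>0$ independent of $\varepsilon$. In particular $\min_{\partial D_1}\phi=\phi(0)=c$.

\begin{lemma}\label{wedge}
If $\varepsilon$ is small enough, then $\I_{D_1}\asymp\tau^{-1/2}e^{-\tau c}$ for large $\tau$. In particular $\I_{D_1}>0$.
\end{lemma}

\begin{proof}
Write $n(\tau)=\tau^{-1/2}e^{-\tau c}$. The constants below are independent of $\varepsilon$, but the $o$-terms and the threshold for $\tau$ may depend on it. For a solution $v$ of $(\Delta-\tau^2)v=0$ near $\overline{D_1}$, put
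\[
Q(v)=\int_{D_1}(|\nabla v|^2+\tau^2v^2)\,dx+\sup_{\chi\ne0}\frac{\big(\int_{\partial D_1}\chi\,\partial_\nu v\,dS\big)^2}{a_0(\chi,\chi)},
\]
where $\chi$ ranges over $H^1(\R^3\setminus\overline{D_1})$. The supremum is the energy of the solution reflected from $v$. So \eqref{hard} says that $-\I_{D_1}$ is the polarization of $Q$ at $(G,G')$. With $v_\pm=G\pm G'$, this reads
\begin{equation}\label{polar}
4\I_{D_1}=Q(v_-)-Q(v_+).
\end{equation}

{\it Upper bounds.} By \eqref{rr}, the derivatives of $v_\pm$ of order $j\le2$ are bounded on $\overline{D_1}$ by $C\tau^j\mathsf e$, where
\[
\mathsf e=\exp\big(-\tau r_0-c_1\tau(x_2^2+|x_3|)\big).
\]
The width of $D_1$ at height $x_3$ is $2\varepsilon|x_3|$. Hence the volume term of $Q(v_\pm)$ is at most $C\varepsilon n$.

Let $\Gamma_\pm$ be the two slanted faces, on which $\nu=(\pm1,0,\varepsilon)/\sqrt{1+\varepsilon^2}$. The other faces contribute $o(n)$, by \eqref{rr} and \eqref{trace}. Integration along rays parallel to the $x_1$-axis gives
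\[
\tau\int_{\Gamma_\pm}\chi^2dS\le Ca_0(\chi,\chi).
\]
Since $|\partial_\nu v_-|\le C\tau\mathsf e$, we obtain $Q(v_-)\le Cn$.

The function $v_+$ is even in $x_1$, so $|\partial_1v_+|\le C\tau^2|x_1|\mathsf e$ on $\overline{D_1}$. Hence $|\partial_\nu v_+|\le C\varepsilon\tau(1+\tau|x_3|)\mathsf e$ on $\Gamma_\pm$. It follows that $Q(v_+)\le(C\varepsilon+o(1))n$.

{\it Lower bound.} Consider the part of $\Gamma_+$ where $|x_2|\le\tau^{-1/2}$ and $1\le-\tau x_3\le2$. There $r,r'\le r_0+C/\tau$, and
\[
\partial_1G\ge\tau G/C,\qquad-\partial_1G'\ge\tau G'/C,\qquad|\partial_3v_-|\le C\tau(G+G').
\]
For small $\varepsilon$ this gives $\partial_\nu v_-\ge C^{-1}\tau e^{-\tau r_0}$ on that part.

Choose $0\le\chi_0\in C_0^\infty(]-2,2[\times]-1,1[\times]-2,-1[)$ equal to $1$ on the box $[-1,1]\times[-\frac12,\frac12]\times[-\frac74,-\frac54]$. Let
\[
\chi=\chi_0(\tau x_1,\tau^{1/2}x_2,\tau x_3)\ \text{ for }x_1>0,\qquad\chi=0\ \text{ for }x_1<0.
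\]
The jump of $\chi$ lies inside $D_1$, so $\chi$ may be used in the supremum. We have
\[
a_0(\chi,\chi)\le C\tau^{-1/2},\qquad\int_{\partial D_1}\chi\,\partial_\nu v_-\,dS\ge C^{-1}\tau^{-1/2}e^{-\tau r_0}.
\]
Hence $Q(v_-)\ge C^{-1}n$. The lemma follows from \eqref{polar} once $\varepsilon$ is small.
\end{proof}

Fix such an $\varepsilon$. For small $\varsigma>0$ define
\[
F(\varsigma)=\varsigma^{\,\omega(\varsigma)},\qquad\omega(\varsigma)=\tfrac32+\tfrac14\sin\log\log(1/\varsigma),\qquad F(0)=0.
\]
Then
\[
\frac{\varsigma F'(\varsigma)}{F(\varsigma)}=\omega(\varsigma)+\tfrac14\cos\log\log(1/\varsigma)\in[1,2],
\]
so $0\le F'(\varsigma)\le2\varsigma^{1/4}$. Therefore $y\mapsto F(|y|)$ is $C^1$ near the origin of $\R^2$.

Near $q_2=(0,0,2b)\in E_c$, the functions $x_1,x_2,\phi-c$ are smooth coordinates. Choose a small $C^1$ domain $D_2\subset\{x_3>b\}$, homeomorphic to a ball, such that $\phi>c$ on $\overline{D_2}\setminus\{q_2\}$ and
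\[
D_2=\big\{\phi-c>F\big((x_1^2+x_2^2)^{1/2}\big)\big\}\quad\text{near }q_2.
\]
Define $\varsigma_\tau$ by $\tau F(\varsigma_\tau)=1$. Then $\tau F(\varsigma)\le1$ for $\varsigma\le\varsigma_\tau$, and $\tau F(\varsigma)\ge\varsigma/\varsigma_\tau$ for $\varsigma\ge\varsigma_\tau$. By \eqref{goal} with $R=-1$,
\[
-\I_{D_2}\asymp\tau\int_{\partial D_2}e^{-\tau\phi}dS\asymp\tau\varsigma_\tau^2\,e^{-\tau c}=\tau^{1-2/\omega(\varsigma_\tau)}e^{-\tau c}.
\]
The number $\omega(\varsigma_\tau)$ takes each of the values $\frac54$ and $\frac74$ along a sequence of $\tau$ tending to infinity. Along these sequences, $-e^{\tau c}\I_{D_2}$ is of order $\tau^{-3/5}$ and $\tau^{-1/7}$ respectively.

Let $D=D_1\cup D_2$. By Lemmas \ref{add} and \ref{wedge},
\[
e^{\tau c}\I_D\asymp\tau^{-1/2}\ \text{ along the first sequence},\qquad-e^{\tau c}\I_D\asymp\tau^{-1/7}\ \text{ along the second}.
\]
For $T>d$, Lemma \ref{red} transfers these signs to $I(\tau)$, which is continuous in $\tau$. \qed

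\medskip
When $p=p'$ there is no such example. In that case $-\I=Q(G)$, with $Q$ formed for $D$, and this is positive. This is the energy structure used in \cite{I2}.

\subsection{Extracting the surface: proof of Corollary \ref{C2}}

For $y$ near $p'$ put $\phi_y(x)=|x-p|+|x-y|$. Let $c(y)$ be its minimum on $\partial D$, and let $\Lambda(y)$ be the set of minimizers. The ball with centre $y$ and radius $\eta'-|y-p'|$ lies in $B'$. Its time threshold is at most $d+2|y-p'|$, which is less than $T$ for $y$ close to $p'$. By Theorem \ref{T1}, the data determine $c(y)$ on a small open ball $V'$ about $p'$.

Let $e$ be a unit vector and $\delta>0$ small. The triangle inequality gives $c(y+\delta e)\ge c(y)-\delta$. Equality holds exactly when the ray from $y$ in the direction $e$ meets $\Lambda(y)$; this is \cite[Proposition 5.1]{I3}. That ray meets the spheroid $\{\phi_y=c(y)\}$ only once. So the data determine every $\Lambda(y)$, and hence the set
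\[
\Sigma=\bigcup_{y\in V'}\Lambda(y)\subset\partial D.
\]
It remains to show that $\Sigma$ contains a neighbourhood in $\partial D$ of each $q\in\Lambda$.

Put $y_0=p'+\delta A'(q)\in V'$. The function $\phi_{y_0}-\phi+\delta$ is nonnegative, and vanishes only on the ray from $y_0$ through $q$. Its Hessian at $q$ is a positive multiple of $\mathrm{Id}-A'\otimes A'$. This is positive definite on the tangent plane, because $A'\cdot\nu\ne0$. Hence $q$ is the only minimizer of $\phi_{y_0}$ on $\partial D$, and it is non-degenerate. For $y$ near $y_0$, the function $\phi_y$ is therefore strictly convex in a fixed chart of $\partial D$ about $q$, and its minimizers lie in that chart.

For $x\in\partial D$ near $q$ put
\[
y(x)=x+|q-y_0|\,\big(A-2(A\cdot\nu)\nu\big)(x).
\]
By \eqref{snell}, $y(x)\to y_0$ as $x\to q$. By the law of reflection, $x$ is a critical point of $\phi_{y(x)}$ on $\partial D$. Strict convexity gives $x\in\Lambda(y(x))\subset\Sigma$. \qed

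\section{Summary and remaining problems}

The bistatic distance formula holds for all positions of the source and the receiver. It needs no assumption on a sound-soft obstacle. For a sound-hard obstacle $C^1$ regularity suffices, and Lipschitz regularity does not. In the visible configuration the leading term is the Kirchhoff integral \eqref{kirch}, and admissibility plays no role.

The following questions are not settled here.
\begin{itemize}
\item Under (N), when the segment $[p,p']$ grazes $\partial D$ at several points, Theorem \ref{T4} gives only bounds for $\Theta$. We do not know whether the limit always exists.
\item Formula \eqref{kirch} comes without a rate. For admissible sound-soft $C^3$ obstacles, \cite[(4.1)]{I3} has the relative error $O(\tau^{-1/2})$. It would be useful to find the best rate in terms of the regularity of $\partial D$.
\item In the example of Theorem \ref{T2}, formula \eqref{log} remains true with an upper limit in place of the limit. We do not know whether this is so for every Lipschitz sound-hard obstacle.
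\item Lemma \ref{weight} is purely geometric, so it may also be of use for the bistatic problem for the Maxwell system raised in \cite{I3}.
\end{itemize}

\end{document}
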